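\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\uZ}{\underline Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\title{Global well-posedness of the two-dimensional stochastic complex Ginzburg-Landau equation without nonlinear damping and in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

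\begin{document}
\maketitle

\begin{abstract}
We prove that the renormalized cubic complex Ginzburg-Landau equation with space-time white noise is pathwise globally well-posed, on two-dimensional tori and in the whole plane, whenever the coefficient $\nu$ of the cubic term satisfies $\Re\nu\ge0$. This includes the purely imaginary nonlinearity, focusing or defocusing, which provides no damping. We use a logarithmic condition on the driver, which white noise satisfies almost surely. In the pathwise theorem, both the range of $\nu$ and the power of the logarithm are optimal. When $\Re\nu>0$, existence and uniqueness in the plane need no growth condition on the initial datum or on the solution.
\end{abstract}

\tableofcontents

\section{Introduction}
We study the stochastic complex Ginzburg-Landau (SCGL) equation
\begin{equation}\label{eq:CGL}
\left\{\begin{aligned}
&\partial_tu=(i+\mu)\Delta u-\nu|u|^2u+\lambda u+\xi\quad\text{in }(0,\infty)\times\T^2_M,\\
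&u(0,\cdot)=u_0.
\end{aligned}\right.
\end{equation}
Here $\mu>0$, $\nu,\lambda\in\C$, and $\xi$ is complex space-time white noise. The domain is $\T^2_M=\R^2/M\Z^2$ with $M\in[1,\infty)$, or $\T^2_\infty=\R^2$. We view functions on a torus as periodic functions in the plane.

The cubic term has to be renormalized. Put $a=i+\mu$ and $A=a\Delta-1$, and let $Z$ be the stationary Ornstein-Uhlenbeck process, $\partial_tZ=AZ+\xi$. Following Da Prato and Debussche \cite{DD}, one writes $u=Z+Y$ and solves the shifted equation
\begin{equation}\label{eq:Y}
\partial_tY=AY+\Psi(Y,\uZ),\qquad \Psi(Y,\uZ)=(1+\lambda)(Y+Z)-\nu\mathcal N(Y,\uZ),
\end{equation}
where
\[
\mathcal N(Y,\uZ)=|Y|^2Y+2Z|Y|^2+\bar ZY^2+2Z^{(1,1)}Y+Z^{(2,0)}\bar Y+Z^{(2,1)}
\]
and $Z^{(k,l)}$ is the Wick renormalization $Z^{:k,l:}$ of $Z^k\bar Z^l$.

On a torus, the local theory does not depend on the sign of $\Re\nu$. Trenberth \cite{Tre} obtained global solutions for weak dispersion, and also when the Gibbs measure is invariant. Matsuda \cite[Theorem 1.1]{Mat} proved global well-posedness for all $\mu>0$ and $\Re\nu>0$. Chen, Chen and Liu \cite{CCL} also obtained this range, and treated higher powers and ergodicity for large $\mu$. Robert and Zine \cite{RZ} treated closed surfaces for weak dispersion.

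All these global results assume that $\Re\nu>0$ and that the domain is compact. The first assumption supplies the coercive term that absorbs the contributions of the noise. It excludes the viscous cubic Schr\"odinger equation $\Re\nu=0$; for models of this kind with spatially regular noise, see \cite{KN}. As for the second, Mourrat and Weber \cite{MW} solved the real $\Phi^4_2$ equation in the plane, but the extension to \eqref{eq:CGL} is left open at the end of \cite[Subsection 3.4]{Mat}. We remove both restrictions.

\subsection{Statement of the main theorem}
Let $\cC^s=B^s_{\infty,\infty}(\R^2)$, with norm $\|\cdot\|_s$. Fix $0\le\varphi\in C_c^\infty(B(0,1))$ whose translates $\varphi_x=\varphi(\cdot-x)$ satisfy $\sum_{x\in\Z^2}\varphi_x=1$, and put $\|f\|_{s,x}=\|\varphi_xf\|_s$ for $x\in\R^2$. We call a function $x\mapsto b_x\ge0$ \emph{slow} if $\sup_x\langle x\rangle^{-\epsilon}b_x<\infty$ for every $\epsilon>0$. Fix $T\in(0,\infty)$, $\alpha_0\in(0,\frac23)$, and any $\alpha_1,\gamma$ with
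\[
0<\alpha_1<\tfrac13,\qquad \tfrac{\alpha_0+\alpha_1}2<\gamma<\tfrac13 .
\]

\begin{definition}
A \emph{driver} is a tuple $\uZ=(Z=Z^{(1,0)},Z^{(2,0)},Z^{(1,1)},Z^{(2,1)})$ such that, for every $\alpha>0$, its components lie in $C((0,T];\cC^{-\alpha}_\loc)$ and
\[
K_x=\max_{(k,l)}\sup_{0<t\le T}t^\alpha\|Z^{(k,l)}_t\|_{-\alpha,x}
\]
is slow. A \emph{solution} of \eqref{eq:Y} with datum $Y_0\in\cC^{-\alpha_0}_\loc$ is a function $Y\in C((0,T];\cC^{\alpha_1}_\loc)$ such that
\[
\tn Y_x=\sup_{0<t\le T}t^\gamma\|Y_t\|_{\alpha_1,x}<\infty\quad\text{for all }x,
\]
and $Y_t=Y_0+\int_0^t(AY_s+\Psi(Y_s,\uZ_s))\,ds$ as distributions. We call $Y_0$ slow if $\|Y_0\|_{-\alpha_0,x}$ is slow, and $Y$ slow if $\tn Y_x$ is slow.
\end{definition}

In estimates, $K_x$ refers to the small $\alpha$ fixed in \eqref{eq:exponents}. The case $\Re\nu=0$ requires one more condition on the driver. For a function $z$, define the tuple $\mathcal T_z\uZ$, which represents the powers of $Z-z$, by
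\[
(\mathcal T_z\uZ)^{(k,l)}=\sum_{k'\le k,\ l'\le l}\binom k{k'}\binom l{l'}(-z)^{k-k'}(-\bar z)^{l-l'}Z^{(k',l')},
\]
where $Z^{(0,0)}=1$ and $Z^{(0,1)}=\bar Z$. The binomial formula gives
\begin{equation}\label{eq:shift}
\mathcal N(Y,\uZ)=\mathcal N(Y+z,\mathcal T_z\uZ).
\end{equation}
For a distribution $F$, let $\Lambda_x(F)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:form}
|\langle F,fg\rangle|\le\epsilon\big(\|\nabla f\|_{L^2}^2+\|\nabla g\|_{L^2}^2\big)+\epsilon^{-7}\Lambda_x(F)\big(\|f\|_{L^2}^2+\|g\|_{L^2}^2\big)
\end{equation}
for all $\epsilon\in(0,1]$ and $f,g\in C_c^\infty(B(x,2))$.

\begin{definition}\label{def:log}
Given a driver $\uZ$ and smooth functions $z_j$, $j\ge1$, on $[0,T]\times\R^2$, write $\underline h_j=\mathcal T_{z_j}\uZ$. Let $\Lambda_{x,j}(t)$ be the maximum of $\Lambda_x(F_t)$ as $F$ runs through
\begin{equation}\label{eq:list}
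2^{-j}\partial_tz_j,\quad 4^{-j}|\nabla z_j|^2,\quad 2^jh_j,\quad h_j^{(2,0)},\quad h_j^{(1,1)},\quad 2^{-j}h_j^{(2,1)} .
\end{equation}
The driver is \emph{logarithmic} if one can choose the $z_j$, a constant $C_*\ge1$ and integers $J_x\ge1$, with $2^{J_x}$ slow, so that for every $x\in\Z^2$
\begin{gather}
|z_j|\le2^{j/2}\quad\text{on }[0,T]\times B(x,2)\text{ for all }j\ge J_x,\label{eq:L1}\\
\int_0^T\sup_{j\ge J_x}\big(\Lambda_{x,j}(t)-C_*j\big)_+\,dt\le C_* .\label{eq:L2}
\end{gather}
\end{definition}

The name reflects that $j$ is the logarithm of the frequency at which $Z$ is split.

\begin{theorem}\label{thm:main}
Let $\mu>0$ and $\lambda\in\C$, and let $\uZ$ be a driver.
\begin{enumerate}[(i)]
\item Suppose that $\Re\nu\ge0$ and that $\uZ$ is logarithmic. Then \eqref{eq:Y} has exactly one slow solution for every slow $Y_0\in\cC^{-\alpha_0}_\loc$. There are $\epsilon,\kappa,C>0$, depending only on the coefficients, the exponents, $T$ and $C_*$, such that
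\begin{equation}\label{eq:mainbound}
\tn Y_x\le C\Big[\sup_{y\in\Z^2}\langle y-x\rangle^{-\epsilon}\big(\|Y_0\|_{-\alpha_0,y}+K_y+2^{J_y}\big)\Big]^\kappa,\qquad x\in\Z^2 .
\end{equation}
\item Suppose that $\Re\nu>0$. Then \eqref{eq:Y} has exactly one solution for every $Y_0\in\cC^{-\alpha_0}_\loc$, with no growth condition on $Y_0$ or $Y$. With $C$ independent of $Y_0$ and $\uZ$,
\begin{equation}\label{eq:down}
|Y_t(x)|+|\nabla Y_t(x)|^{1/2}\le C\Big(t^{-1/2}+\sup_{|y-x|\le10}K_y^2\Big),\qquad 0<t\le T .
\end{equation}
\end{enumerate}
In (ii), the map $Y_0\mapsto Y$ is continuous for the seminorms $\|\cdot\|_{-\alpha_0,x}$ and $\tn\cdot_x$. In (i), it is continuous on every set of data with a common slow bound.
\end{theorem}

By uniqueness, periodic inputs give periodic solutions, and these satisfy Duhamel's formula. The solution class grows when $\alpha_1$ decreases or $\gamma$ increases, so $Y$ does not depend on these exponents. Thus \cite[Theorem 1.1]{Mat} follows from the periodic case of (ii).

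We now describe the difficulty in (i). An $L^p$ estimate for $Y$ contains a term of the form $\int Z\,Y^{p+1}$, and when $\Re\nu=0$ there is no $\int|Y|^{p+2}$ to absorb it. However, where $|Y|\sim2^j$, the nonlinearity is close to a rotation with angular velocity of order $4^j$. The centre of this rotation is $-z_j$, where $z_j$ is the part of $Z$ that varies on time scales longer than $4^{-j}$. We therefore cut $|y|^p$ into radial pieces $G_j$ supported where $|y|\sim2^j$, and use the energy density
\[
\sum_jG_j(Y+z_j).
\]
The rotation drops out of each summand exactly. What remains leads to an inequality of the type $m'\lesssim m\log m$.

The closest precedent is the work of Hairer and Rosati \cite{HR} on the stochastic Navier-Stokes equations on the torus. From it we take the idea of a solution-dependent high-low decomposition, combined with a quadratic form bound that costs one logarithm. Their cutoff is chosen from a norm of the solution, while ours depends on its value at each point. The other new ingredient is the time integral in \eqref{eq:L2}. It makes $C_*$ deterministic and independent of $x$, which lets us pass to the plane. For global results on another non-coercive equation, see \cite{CFW,SZZ}.

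We also use the $L^p$ dissipativity of $a\Delta$ for $p$ near $2$, as in \cite{DGL,Mat}, and weighted stability estimates in the spirit of \cite{MW}. Local bounds like \eqref{eq:down} are due to Moinat and Weber \cite{MoW} for $\Phi^4$ models, and their reduction to small drivers by scaling is developed in \cite{CG}.

\subsection{Results on the SCGL and their optimality}
Let $\uZ=(Z^{:k,l:})$ be the Wick powers of the stationary Ornstein-Uhlenbeck process on $\T_M^2$. By a solution of \eqref{eq:CGL} we mean $u=Z+Y$, where $Y$ solves \eqref{eq:Y} with $Y_0=u_0-Z_0$. By \eqref{eq:shift} with $z=e^{tA}Z_0$, this agrees with the definition in \cite{Mat}.

\begin{theorem}\label{thm:SPDE}
Let $\mu>0$ and $M\in[1,\infty]$. Almost surely, $\uZ$ is a logarithmic driver on every interval $[0,T]$. Hence, outside one null set, \eqref{eq:CGL} has a unique global solution with $u-Z$ slow, simultaneously for all $\Re\nu\ge0$, all $\lambda\in\C$ and all slow $u_0\in\cC_\loc^{-\alpha_0}$ on $\T^2_M$. If $\Re\nu>0$, both slowness conditions can be dropped.

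Moreover, for given $\nu,\lambda,T$ there are $\kappa<\infty$ and random variables $\Xi_x$, whose moments of every order are bounded uniformly in $x\in\Z^2$ and $M$, such that
\[
\tn{u-Z}_x\le\big(\Xi_x+\|u_0\|_{-\alpha_0}\big)^\kappa\quad\text{for all }u_0\in\cC^{-\alpha_0}.
\]
\end{theorem}

The next result shows that the hypotheses of Theorem \ref{thm:main}-(i) are sharp.

\begin{theorem}\label{thm:sharp}
Let $\mu>0$ and $\lambda\in\C$. In each of the following cases there is a constant datum for which \eqref{eq:Y} has no slow solution on $[0,T]$.
\begin{enumerate}[(i)]
\item $\Re\nu<0$, and $\uZ$ is the logarithmic driver $0$.
\item $\Re\nu=0$, $\nu\ne0$, $\delta>0$, and $\uZ$ is a suitable bounded, continuous, spatially constant driver, which satisfies Definition \ref{def:log} with $C_*j^{1+\delta}$ in place of $C_*j$.
\end{enumerate}
\end{theorem}

In particular, \cite[Theorem 1.1]{Mat} does not extend to $\Re\nu=0$ for the full class of drivers used there. Theorem \ref{thm:sharp} concerns the pathwise problem. We do not decide whether solutions driven by white noise explode when $\Re\nu<0$.

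\subsection{Outline}
Section \ref{sec:OU} shows that the Ornstein-Uhlenbeck driver is logarithmic and deduces Theorem \ref{thm:SPDE} from Theorem \ref{thm:main}. Section \ref{sec:solve}, which is deterministic, proves Theorem \ref{thm:main}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Appendix \ref{sec:besov} lists the facts on Besov spaces that we need.

\subsection{Notations}
\begin{enumerate}[(i)]
\item $B(x,r)$ is the open ball, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing.
\item $X\lesssim X'$ means $X\le CX'$. The constants $c,C$ and $\kappa\ge1$ may change from line to line. Unless stated otherwise, they may depend on the coefficients, the exponents, $T$ and $C_*$.
\item For $G:\C\to\R$, $DG$ and $D^2G$ are the real differentials.
\item Sums over spatial points run over $\Z^2$.
\end{enumerate}

\section{Decomposition of Ornstein-Uhlenbeck processes}\label{sec:OU}
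\subsection{Form bounds}
For a tempered distribution $F$, put
\[
\mathcal E_x(F)=\int_{B(x,2)}|(1-\Delta)^{-1}F|^4+|\nabla(1-\Delta)^{-1}F|^4 .
\]

\begin{lemma}\label{lem:form}
Let $W$ be a vector field and $b\ge0$ a constant.
\begin{enumerate}[(i)]
\item $\Lambda_x(F+F')\lesssim\Lambda_x(F)+\Lambda_x(F')$. For smooth $\chi$, $\Lambda_x(\chi F)\lesssim1+\Lambda_x(F)$, with a constant depending on $\|\chi\|_{C^1}$. If $|F|\le F'$ on $B(x,2)$, then $\Lambda_x(F)\le\Lambda_x(F')\le\sup_{B(x,2)}F'$.
\item $\Lambda_x(F_0+\nabla\cdot W)\lesssim1+\int_{B(x,2)}(|F_0|^4+|W|^4)$. In particular, $\Lambda_x(F)\lesssim1+\mathcal E_x(F)$.
\item $\Lambda_x(\nabla\cdot W)+\Lambda_x(|W|^2)\lesssim1+b+\mathcal E_x(|W|^2-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first two claims of (i), use \eqref{eq:form} with a smaller $\epsilon$, and with $\chi f$ in place of $f$. For the last, use $2|fg|\le f\bar f+g\bar g$.

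Put $e=\|\nabla f\|_{L^2}^2+\|\nabla g\|_{L^2}^2$ and $m=\|f\|_{L^2}^2+\|g\|_{L^2}^2$, and let $r^4$ be the integral in (ii). Ladyzhenskaya's inequality gives $\|f\|_{L^4}+\|g\|_{L^4}\lesssim(em)^{1/4}$. Therefore
\begin{equation}\label{eq:form3}
|\langle F_0+\nabla\cdot W,fg\rangle|\le Cr\big(e^{1/4}m^{3/4}+e^{3/4}m^{1/4}\big)\le\epsilon e+C\epsilon^{-3}(1+r^4)m .
\end{equation}
This proves (ii) and the bound for $|W|^2$ in (iii). Finally,
\[
|\langle\nabla\cdot W,fg\rangle|\le\frac\epsilon2e+\frac1{2\epsilon}\langle|W|^2,|f|^2+|g|^2\rangle .
\]
Apply \eqref{eq:form3} to $|W|^2-b$ and the pairs $(f,\bar f)$, $(g,\bar g)$, with $\epsilon^2/2$ in place of $\epsilon$.
\end{proof}

\subsection{Wick powers}
All constants in the rest of this section are uniform in $M$ and $x$. Let $d\omega$ denote Lebesgue measure on $\R^2$ if $M=\infty$, and $M^{-2}$ times counting measure on $M^{-1}\Z^2$ otherwise.

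Let $X$ be a stationary, centered, isotropic complex Gaussian field on $\T_M^2$. Its Wick power $X^{:k,l:}$ is the limit of $H_{k,l}(X^\delta,\E|X^\delta|^2)$, where $X^\delta$ is a spatial mollification and
\[
H_{1,0}(z,c)=z,\quad H_{2,0}(z,c)=z^2,\quad H_{1,1}(z,c)=|z|^2-c,\quad H_{2,1}(z,c)=|z|^2z-2cz .
\]
We use the following known fact. The Wick powers of $Z$ have versions in $C([0,T];\cC_\loc^{-\alpha})$, and
\begin{equation}\label{eq:wick}
\sup_{M,x}\E\sup_{0\le t\le T}\|Z^{:k,l:}_t\|^q_{-\alpha,x}<\infty\quad\text{for all }\alpha>0,\ q<\infty .
\end{equation}
This is the weighted Besov estimate of \cite[Subsection 2.1]{Mat} (see also \cite[Section 5]{MW}), combined with stationarity, Besov embedding and hypercontractivity.

\begin{lemma}\label{lem:chaos}
Let $X$ have spectral density $S$ with respect to $d\omega$, and put $d=k+l$. For every $q<\infty$,
\[
\|\mathcal E_x(X^{:k,l:})\|_{L^q(\Omega)}\lesssim_q\|S\|_{L^{1+1/d}}^{2d}.
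\]
In particular, the left-hand side is bounded if $S\lesssim\langle\omega\rangle^{-2}$.
\end{lemma}

\begin{proof}
The spectral density of $X^{:k,l:}$ is $k!\,l!$ times the convolution of $k$ copies of $S$ and $l$ copies of $S(-\cdot)$. By Young's inequality, its integral against $\langle\omega\rangle^{-2}\in L^{1+1/d}$ is at most $C\|S\|^d_{L^{1+1/d}}$. This bounds the pointwise variances of $(1-\Delta)^{-1}X^{:k,l:}$ and of its gradient. Hypercontractivity and Minkowski's inequality finish the proof.
\end{proof}

\subsection{The logarithmic condition}
\begin{theorem}\label{thm:OU}
Almost surely, $\uZ=(Z^{:k,l:})$ is a logarithmic driver on $[0,T]$. The constant $C_*$ depends only on $\mu$, and $\sup_{M,x}\E\,2^{qJ_x}<\infty$ for every $q<\infty$.
\end{theorem}

\begin{proof}
\emph{STEP 1.} We split $Z$ according to the age of the noise. For a bounded real function $b$, the field $X_b(t)=\int_{-\infty}^tb(t-s)e^{(t-s)A}\xi(ds)$ has spectral density
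\[
\int_0^\infty b(r)^2e^{-2r\sigma}\,dr,\qquad \sigma=1+4\pi^2\mu|\omega|^2 .
\]
Take a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. With $n=2^j$, set
\[
h=h_j=X_{\psi(n^2\cdot)},\qquad z=z_j=Z-h,\qquad \zeta=(\partial_t-A)z=X_{-n^2\psi'(n^2\cdot)} .
\]
Their spectral densities satisfy
\begin{equation}\label{eq:dens}
S_h\lesssim(n^2+|\omega|^2)^{-1},\qquad S_z\le S_Z-S_h\le\sigma^{-1}e^{-\sigma/n^2},\qquad S_\zeta\lesssim n^2e^{-\sigma/n^2}.
\end{equation}
The fields $h_t$ and $\zeta_t$ depend only on the noise in the time interval $[t-n^{-2},t]$.

All space-time derivatives of $z$ have finite variance, so $z$ is smooth. By \eqref{eq:dens}, $\E|z|^2\lesssim j$ and $\E|\partial_tz|^2+\E|\nabla z|^2\lesssim n^4$. On $[0,T]\times B(x,2)$ we have the Gagliardo-Nirenberg inequality $\|z\|_{L^\infty}\lesssim\|z\|_{L^{24}}^{7/8}\|z\|_{W^{1,24}}^{1/8}$. Hence
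\begin{equation}\label{eq:zsup}
\Big\|\sup_{[0,T]\times B(x,2)}|z|\Big\|_{L^q(\Omega)}\lesssim_{q,T} j^{1/2}n^{1/4}.
\end{equation}

\emph{STEP 2.} We claim that, whenever $|z_j|\le2^{j/2}$ on $[0,T]\times B(x,2)$,
\begin{equation}\label{eq:UU}
\Lambda_{x,j}(t)\le C_1\big(j+U_j(t)+U_j'(t)\big)\quad\text{for almost every }t\le T .
\end{equation}
Here $C_1=C_1(\mu)\ge1$, the nonnegative processes $U_j,U_j'$ satisfy
\[
\|U_j(t)\|_{L^q(\Omega)}\lesssim_q1,\qquad \|U_j'(t)\|_{L^q(\Omega)}\lesssim_q2^{-j},
\]
and $U_j(t)$ depends only on the noise in $[t-4^{-j},t]$. We go through the list \eqref{eq:list}.

Let $F$ be $nh$ or $n^{-1}\zeta$. Its density is at most $C\min\{1,n^2|\omega|^{-2}\}$. Write $F=F_0+\nabla\cdot W$ with $F_0=(1-\Delta)^{-1}F$ and $W=-\nabla F_0$. Then $F_0$ and the components of $W$ have densities at most $C\langle\omega\rangle^{-2}$, and $\E|W|^2\lesssim j$. By Lemma \ref{lem:form},
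\[
\Lambda_x(F)\lesssim j+\mathcal E_x(F_0)+\mathcal E_x(|W|^2-\E|W|^2).
\]
By Lemma \ref{lem:chaos}, the last two terms can be included in $U_j$.

The components of $W'=n^{-1}\nabla z$ have densities at most $Cn^{-2}e^{-\sigma/n^2}$. This function has bounded integral and $L^{3/2}$ norm $O(n^{-2/3})$. So $U_j'=\mathcal E_x(|W'|^2-\E|W'|^2)$ has the stated moments, and
\[
\Lambda_x(|W'|^2)+\Lambda_x(\nabla\cdot W')\lesssim1+U_j'.
\]
Since $n^{-1}\partial_tz=n^{-1}\zeta+a\nabla\cdot W'-n^{-1}z$, we have treated the first three entries of \eqref{eq:list}.

By the binomial formula for the $H_{k,l}$, the field $h^{(k,l)}$ is the limit of $H_{k,l}(h^\delta,\E|Z^\delta|^2)$. Thus
\[
h^{(2,0)}=h^{:2,0:},\qquad h^{(1,1)}=h^{:1,1:}-c_j,\qquad h^{(2,1)}=h^{:2,1:}-2c_jh,
\]
where $0\le c_j=\int(S_Z-S_h)\,d\omega\lesssim j$. Since $2^{-j}c_j\lesssim1$ and $S_h\lesssim\langle\omega\rangle^{-2}$, we obtain \eqref{eq:UU} by including the four quantities $\mathcal E_x(h^{:k,l:})$ in $U_j$.

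\emph{STEP 3.} We average in time. Let $I_j=\int_0^TU_j^3\,dt$, so that $\E I_j\le C_2T$. Cut $[0,T]$ at the multiples of $4^{-j}$. The integrals of $U_j^3$ over the even-numbered pieces are independent, and so are those over the odd-numbered pieces. There are $O(4^j)$ of them, each of size $O(4^{-j})$ in $L^q(\Omega)$. The Marcinkiewicz-Zygmund inequality gives $\|I_j-\E I_j\|_{L^q(\Omega)}\lesssim_{q,T}2^{-j}$. With \eqref{eq:zsup} and Markov's inequality, we see that the event
\[
\sup_{[0,T]\times B(x,2)}|z_j|\le2^{j/2},\qquad I_j\le C_2T+1,\qquad\int_0^TU_j'\,dt\le j^{-2}
\]
fails with probability $O(2^{-qj})$ for every $q$.

Let $J_x$ be the least $J$ such that this event holds for all $j\ge J$ and $(C_2T+2)\sum_{j\ge J}j^{-2}\le1$. Then $2^{J_x}$ has the stated moments. Since $U_j\le j+j^{-2}U_j^3$, \eqref{eq:UU} gives
\[
\int_0^T\sup_{j\ge J_x}(\Lambda_{x,j}-2C_1j)_+\,dt\le C_1\sum_{j\ge J_x}\Big(j^{-2}I_j+\int_0^TU_j'\,dt\Big)\le C_1 .
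\]
So \eqref{eq:L1} and \eqref{eq:L2} hold with $C_*=2C_1$.

Finally, if $b_y\ge0$, $y\in\Z^2$, are random variables and $q\epsilon>2$, then
\begin{equation}\label{eq:union}
\E\sup_y\big(\langle y-x\rangle^{-\epsilon}b_y\big)^q\le\sum_y\langle y-x\rangle^{-q\epsilon}\E b_y^q\lesssim\sup_y\E b_y^q .
\end{equation}
Hence $2^{J_x}$ is almost surely slow, and so is $K_x$ by \eqref{eq:wick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SPDE}]
Apply Theorem \ref{thm:OU} for every integer $T$, and then Theorem \ref{thm:main}. The last assertion follows from \eqref{eq:mainbound}, \eqref{eq:wick} and \eqref{eq:union}.
\end{proof}

\section{Construction of solutions}\label{sec:solve}
\subsection{The strategy and the choice of exponents}
We first solve \eqref{eq:Y} with the inputs cut off at distance of order $L$, with bounds that are polynomial in the size of the inputs. The influence of the cutoff decays exponentially in $L$, and for slow inputs this decay beats the growth allowed by Gronwall's lemma.

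Fix $p,\beta$ and $\alpha$ such that
\begin{equation}\label{eq:exponents}
p=2+\frac\mu{2|a|},\qquad\frac4p<\beta<2,\qquad0<\alpha<\min\Big\{\frac{\alpha_1}2,\ 2-\beta,\ \frac{\beta-4/p}6\Big\}.
\end{equation}
Then $p<\frac52$, $\beta>1$ and $\alpha<\min\{\gamma,\frac16\}$. Also, $\theta=\frac{\alpha+\alpha_1}2$ satisfies $\theta+2\gamma<1$.

If $Y$ is a solution and $r\in(0,1]$, then
\begin{equation}\label{eq:scale}
\tilde Y_s(y)=rY_{t_0+r^2s}(x_0+ry),\qquad\tilde Z_s^{(k,l)}(y)=r^{k+l}Z^{(k,l)}_{t_0+r^2s}(x_0+ry)
\end{equation}
satisfy $\partial_s\tilde Y=a\Delta\tilde Y+r^2(\lambda\tilde Y+(1+\lambda)\tilde Z)-\nu\mathcal N(\tilde Y,\underline{\tilde Z})$. Below we use only upper bounds on the coefficients of the zeroth-order linear terms. So Lemmas \ref{lem:loc} and \ref{lem:reg} and Proposition \ref{prop:energy} also hold for this equation, uniformly in $r$.

\subsection{The local theory}
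In this subsection $\nu\in\C$ is arbitrary. Suppose that $R\ge1$ bounds $K_x$, and also $\tn Y_y$ and $\tn{Y'}_y$ for $|y-x|\le2$. By \eqref{eq:prod},
\begin{equation}\label{eq:Psi}
\begin{gathered}
\|\Psi(Y_t,\uZ_t)\|_{-\alpha,x}\lesssim R^3t^{-3\gamma},\\
\|\Psi(Y_t,\uZ_t)-\Psi(Y_t',\uZ_t)\|_{-\alpha,x}\lesssim R^2t^{-2\gamma}\sum_{|y-x|\le2}\|Y_t-Y_t'\|_{\alpha_1,y}.
\end{gathered}
\end{equation}
For a solution $Y$ and a smooth cutoff $\chi$ we have
\begin{equation}\label{eq:comm}
(\partial_t-A)(\chi Y)=\chi\Psi(Y,\uZ)+(\partial_t\chi+a\Delta\chi)Y-2a\nabla\cdot(Y\nabla\chi).
\end{equation}

\begin{lemma}\label{lem:lwp}
Let $Y_0$ and $\uZ$ be supported in a fixed ball, and let $R\ge2$ bound $\|Y_0\|_{-\alpha_0}$ and $\sup_xK_x$. There is a solution on $[0,T_*]$, $T_*=cR^{-\kappa}$, with $t^\gamma\|Y_t\|_{\alpha_1}\le1$. It can be continued in $\cC^{\alpha_1}$ as long as $\|Y_t\|_{\alpha_1}$ stays bounded.
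\end{lemma}

\begin{proof}
We argue as in \cite[Subsection 3.2]{Mat}. Consider the Duhamel map on the unit ball of the norm $\sup_{t\le T_*}t^\gamma\|Y_t\|_{\alpha_1}$. By \eqref{eq:Psi} and \eqref{eq:heat}, the free term has norm at most $CRT_*^{\gamma-(\alpha_0+\alpha_1)/2}$. The integral term has norm and Lipschitz constant at most $CR^3T_*^{1-\theta-2\gamma}$. So the map is a contraction for $T_*=cR^{-\kappa}$. The last claim follows by restarting.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $L\ge0$, and let $Y,Y'$ be solutions whose drivers agree on $B(x,L+10)$. Let $R\ge1$ bound $K_y$, $\tn Y_y$ and $\tn{Y'}_y$ for $|y-x|\le L+9$. Then
\[
\tn{Y-Y'}_x\le Ce^{CR^\kappa}\Big(\sum_{|y|\le L+6}e^{-|y|}\|Y_0-Y_0'\|_{-\alpha_0,x+y}+e^{-L/2}\Big).
\]
\end{lemma}

\begin{proof}
Take $x=0$ and call the bracket $d$. Let $\chi=\sum_{|y|\le L+4}\varphi_y$, which equals $1$ on $B(0,L+3)$ and is supported in $B(0,L+5)$. Put
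\[
v=\chi(Y-Y'),\qquad g(t)=t^\gamma\sum_ye^{-|y|}\|v_t\|_{\alpha_1,y}.
\]
We estimate $\varphi_y(\partial_t-A)v$ by \eqref{eq:comm} and \eqref{eq:Psi}. For $|y|\le L$, its norm in $\cC^{-\alpha}$ is at most $CR^2t^{-2\gamma}\sum_{|y'-y|\le2}\|v_t\|_{\alpha_1,y'}$. For $L<|y|\le L+6$, it is the sum of a term of size $CR^3t^{-3\gamma}$ in $\cC^{-\alpha}$ and a term of size $CRt^{-\gamma}$ in $\cC^{\alpha_1-1}$. For larger $|y|$ it vanishes. Duhamel's formula and \eqref{eq:heatloc} now give
\[
g(t)\lesssim R^3d+R^2\int_0^tt^\gamma(t-s)^{-\theta}s^{-3\gamma}g(s)\,ds .
\]
Choose $q>1$ with $q\max\{3\gamma,\theta+2\gamma\}<1$, and let $q'$ be its conjugate exponent. The kernel is bounded in $L^q(0,t)$ uniformly in $t\le T$, so
\[
g(t)^{q'}\lesssim(R^3d)^{q'}+R^{2q'}\int_0^tg(s)^{q'}ds .
\]
Gronwall's lemma concludes the proof.
\end{proof}

The next lemma says that a local $L^p$ bound controls the solution.

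\begin{lemma}\label{lem:reg}
Every solution lies in $C((0,T];\cC^\beta_\loc)\cap C^1((0,T];\cC_\loc^{\beta-2})$. Let $0<t_0<t_1\le T$, and let $R\ge2$ bound
\[
t_0^{-1},\qquad(t_1-t_0)^{-1},\qquad\sup_{|y-x|\le3}K_y,\qquad\sup_{t_0\le t\le t_1}\|Y_t\|_{L^p(B(x,2))}.
\]
Then $\|Y_{t_1}\|_{\beta,x}\le CR^\kappa$.
\end{lemma}

\begin{proof}
If $\chi$ has compact support and vanishes near $t=0$, the right-hand side of \eqref{eq:comm} is continuous in $\cC^{\alpha_1-1}$. Hence $Y$ is continuous in $\cC^1_\loc$. The right-hand side is then continuous in $\cC^{-\alpha}$, which gives the first assertion because $\beta<2-\alpha$.

Choose cutoffs $0\le\chi_k\le1$, $k\ge0$, supported in $(t_0,t_1]\times B(x,2)$, such that $\chi_0=1$ on $\{t_1\}\times B(x,1)$ and $\chi_{k+1}=1$ on the support of $\chi_k$. We can arrange that $\chi_k$ and $R^{-1}\partial_t\chi_k$ have spatial $C^4$ norm at most $C^{k+1}$. Put $y_k=1+\sup_t\|\chi_kY\|_\beta$. By the first assertion, $y_k$ grows at most exponentially in $k$.

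We have $\|\chi_{k+1}Y\|_{-2/p}\lesssim R$. By interpolation,
\[
\|\chi_{k+1}Y\|_{2\alpha}^3+\|\chi_{k+1}Y\|_1\lesssim R^3y_{k+1}^\vartheta,\qquad\vartheta=\frac{\max\{6\alpha+6/p,\ 1+2/p\}}{\beta+2/p},
\]
and $\vartheta<1$ by \eqref{eq:exponents}. On the right-hand side of \eqref{eq:comm} with $\chi=\chi_k$, we may replace $Y$ by $\chi_{k+1}Y$. Estimating it in $\cC^{-\alpha}$ and using \eqref{eq:heat}, we get $y_k\le C^{k+1}R^5y_{k+1}^\vartheta$. Since $y_k^{\vartheta^k}\to1$, iteration yields $y_0\lesssim R^{5/(1-\vartheta)}$.
\end{proof}

\subsection{A priori $L^p$ estimates}
Let $J\ge4$ be an integer and put $G(y)=(4^J+|y|^2)^{p/2}$ for $y\in\C$. Take a smooth radial function $\psi$ on $\C$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Then $G=\sum_{j\ge J}G_j$, where
\[
G_J=G\,\psi(2^{-J}\cdot),\qquad G_j=G\,\big(\psi(2^{-j}\cdot)-\psi(2^{1-j}\cdot)\big)\quad(j>J).
\]
Each $G_j$ is radial, and $|D^kG_j|\lesssim_k2^{j(p-k)}$ uniformly in $j$ and $J$.

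Fix $x\in\Z^2$. Let $\phi_0$ be the translate to $x$ of a fixed smooth cutoff, so that $0\le\phi_0\le1$, $\phi_0=1$ on $B(x,1)$ and $\phi_0\in C_c^\infty(B(x,2))$. Put $\phi=\phi_0^3$. Fix also $\eta\in C_c^\infty((\frac18,8);[0,1])$ equal to $1$ on $[\frac14,4]$. For a solution $Y$ and smooth functions $z_j$, set
\[
\rho=(4^J+|Y|^2)^{1/2},\qquad w_j=Y+z_j,\qquad\eta_j=\eta(2^{-j}\rho),
\]
and
\begin{gather*}
m_x=\sum_{j\ge J}\int\phi^2G_j(w_j),\qquad \mathcal D=\int\phi^2\rho^{p-2}|\nabla Y|^2,\\
Q=\int(\phi^2+|\nabla\phi|^2)\rho^p,\qquad\Sigma=\sum_{j\ge J}2^{jp}\Lambda_{x,j}\int\phi^2\eta_j^2 .
\end{gather*}

\begin{proposition}\label{prop:energy}
Let $\Re\nu\ge0$. There are $J_0$ and $C$, depending only on $\mu,\nu,\lambda$, with the following property. If $J\ge J_0$ and $|z_j|\le2^{j/2}$ on $[0,T]\times B(x,2)$ for all $j\ge J$, then for $t>0$ we have $\frac12\int\phi^2\rho^p\le m_x\le2\int\phi^2\rho^p$ and
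\begin{equation}\label{eq:energy}
m_x'+\frac\mu4\mathcal D+\frac{\Re\nu}4\int\phi^2\rho^{p+2}\le C\big(Q+\Sigma+2^{J(p+2)}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{STEP 1.} Since $|z_j|\le2^{j-2}$, the segment from $Y$ to $w_j$ meets the support of $G_j$ only if $2^{j-2}\le\rho\le2^{j+2}$. In that case $\eta_j=1$. At each point, at most six indices $j$ satisfy $2^{-j}\rho\in(\frac18,8)$. Put $\Gamma_j(y)=|y|^2DG_j(y)[y]$, so that $\sum_j\Gamma_j(Y)=p\rho^{p-2}|Y|^4$. The mean value theorem gives
\begin{equation}\label{eq:compare}
\begin{aligned}
\Big|\sum_jD^kG_j(w_j)-D^kG(Y)\Big|&\lesssim2^{-J/2}\rho^{p-k}\qquad(k=0,2),\\
\Big|\sum_j\Gamma_j(w_j)-p\rho^{p-2}|Y|^4\Big|&\lesssim2^{-J/2}\rho^{p+2}.
\end{aligned}
\end{equation}
The case $k=0$ proves the first claim.

Locally in time, the sum defining $m_x$ is finite. Lemma \ref{lem:reg} and a spatial mollification of $Y$ justify the chain rule. Using \eqref{eq:shift} with $z=z_j$ in the $j$-th summand, we find
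\begin{equation}\label{eq:chain}
m_x'=\sum_j\int\phi^2DG_j(w_j)\Big[a\Delta Y+\lambda Y+(1+\lambda)(z_j+h_j)+\partial_tz_j-\nu\mathcal N(w_j,\underline h_j)\Big].
\end{equation}
The integrals are pairings of $C_c^1$ functions with distributions of regularity greater than $-1$. The terms $\lambda Y+(1+\lambda)z_j$ contribute at most $CQ$.

\emph{STEP 2.} We treat the diffusion. For $v\in\C$,
\begin{align*}
D^2G(Y)[v,av]&=p\mu\rho^{p-2}|v|^2+p(p-2)\rho^{p-4}\Re(\bar Yv)\Re(\bar Yav)\\
&\ge p\big(\mu-(p-2)|a|\big)\rho^{p-2}|v|^2\ge\mu\rho^{p-2}|v|^2 .
\end{align*}
After integration by parts, the contribution of $a\Delta Y$ to \eqref{eq:chain} is
\[
-\sum_j\sum_{k=1,2}\int\Big(\phi^2D^2G_j(w_j)[\partial_kY+\partial_kz_j,\,a\partial_kY]+2\phi\,\partial_k\phi\,DG_j(w_j)[a\partial_kY]\Big).
\]
By \eqref{eq:compare} and Young's inequality, for large $J_0$ this is at most
\[
-\frac\mu2\mathcal D+C(Q+P),\qquad\text{where }P=\sum_j2^{j(p-2)}\int\phi^2\eta_j^2|\nabla z_j|^2 .
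\]

\emph{STEP 3.} We treat the cubic term. Since $G_j$ is radial, $DG_j(w)[iw]=0$. Therefore
\[
DG_j(w_j)\big[-\nu|w_j|^2w_j\big]=-(\Re\nu)\,\Gamma_j(w_j).
\]
Where $|Y|\ge2^J$ we have $|Y|^4\ge\rho^4/4$, and elsewhere $\rho\le2^{J+1}$. By \eqref{eq:compare}, the total contribution is at most $-\frac{\Re\nu}4\int\phi^2\rho^{p+2}+C2^{J(p+2)}$.

\emph{STEP 4.} The remaining terms in the bracket of \eqref{eq:chain} are constant multiples of
\[
\partial_tz_j,\quad h_j,\quad|w_j|^2h_j,\quad w_j^2\bar h_j,\quad w_jh_j^{(1,1)},\quad\bar w_jh_j^{(2,0)},\quad h_j^{(2,1)} .
\]
Each contributes an expression $2^{jp}\Re\langle F,\phi^2H(2^{-j}w_j)\rangle$. Here $F$ is in the list \eqref{eq:list}, $H$ is bounded in $C^1$ uniformly in $j$ and $J$, and $H(2^{-j}\cdot)$ is supported in the support of $G_j$. By STEP 1, the test function is the product of
\[
f_j=\phi H(2^{-j}w_j)\qquad\text{and}\qquad g_j=\phi\eta_j .
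\]
We have $|f_j|\lesssim g_j$. Since $|\nabla\rho|\le|\nabla Y|$, we also have
\[
\sum_j2^{jp}\|\nabla f_j\|_{L^2}^2\lesssim Q+\mathcal D+P,\qquad\sum_j2^{jp}\|\nabla g_j\|_{L^2}^2\lesssim Q+\mathcal D .
\]
The bound \eqref{eq:form} extends to $C^1_c$ functions by density. So these terms add up to at most $C\epsilon(Q+\mathcal D+P)+C\epsilon^{-7}\Sigma$. In the same way,
\[
P=\sum_j2^{jp}\big\langle4^{-j}|\nabla z_j|^2,g_j^2\big\rangle\le C\epsilon(Q+\mathcal D)+C\epsilon^{-7}\Sigma .
\]
Fixing a small $\epsilon$ proves \eqref{eq:energy}.
\end{proof}

\begin{corollary}\label{cor:Lp}
Let $\Re\nu\ge0$, and suppose that \eqref{eq:L1} and \eqref{eq:L2} hold with $J_x=J$ for all $x\in\Z^2$. If a solution $Y$ is bounded on $[t_0,t_1]\times\R^2$, $t_0>0$, then
\[
\sup_x\|Y_{t_1}\|_{L^p(B(x,2))}\le\Big(C\big(4^J+\|Y_{t_0}\|_{L^\infty}\big)\Big)^{\exp(C(t_1-t_0))},
\]
where $C$ depends only on $\mu,\nu,\lambda$ and $C_*$.
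\end{corollary}

\begin{proof}
We may assume $J\ge J_0$. Put
\[
\bar m=2^{J(p+2)}+\sup_{x\in\R^2}\int_{B(x,2)}\rho^p,\qquad k_x=\sup_{j\ge J}(\Lambda_{x,j}-C_*j)_+ .
\]
Then $Q\lesssim\bar m\lesssim2^{J(p+2)}+\sup_{x\in\Z^2}m_x$. Let $f=\phi\rho^{p/2}$. Since $j\lesssim\log\rho$ on the support of $\eta_j$,
\[
\Sigma\lesssim k_xm_x+\int f^2\log\rho .
\]
Now use $p\log\rho\le\log\bar m+2\rho^{p/2}\bar m^{-1/2}$, followed by the Cauchy-Schwarz and Ladyzhenskaya inequalities:
\[
p\int f^2\log\rho\le\bar m\log\bar m+2\|f\|_{L^4}^2\le\bar m\log\bar m+C\bar m^{1/2}(\mathcal D+\bar m)^{1/2}.
\]
The term containing $\mathcal D$ is absorbed in \eqref{eq:energy}, and we obtain
\[
m_x'\le Ck_xm_x+C\bar m\log\bar m .
\]
By \eqref{eq:L2}, $\int_0^Tk_x\le C_*$. Apply Gronwall's lemma for each $x$, and then take the supremum over $x$. This gives
\[
\bar m(t)\le C\bar m(t_0)+C\int_{t_0}^t\bar m\log\bar m\,ds .
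\]
The right-hand side $y(t)$ satisfies $y'\le Cy\log y$, so $y(t)\le y(t_0)^{\exp(C(t-t_0))}$. Finally, $\bar m(t_0)\lesssim(4^J+\|Y_{t_0}\|_{L^\infty})^p$.
\end{proof}

\subsection{Solutions for logarithmic drivers}
For dyadic $L\ge64$, let $\chi_L=\chi(\cdot/L)$, where $\chi\in C_c^\infty(B(0,4);[0,1])$ equals $1$ on $B(0,3)$. Let $Y^L$ be the solution given by Lemma \ref{lem:lwp} for the datum $\chi_LY_0$ and the driver $\uZ^L=(\chi_L^{k+l}Z^{(k,l)})$.

\begin{proof}[Proof of Theorem \ref{thm:main}-(i)]
For $\epsilon\in(0,1]$, let $\Xi^{(\epsilon)}\in[2,\infty)$ be the supremum in \eqref{eq:mainbound} at $x=0$.

\emph{STEP 1.} We bound $Y^L$. The components of $\mathcal T_{\chi_Lz_j}\uZ^L$ are $\chi_L^{k+l}h_j^{(k,l)}$, and
\[
|\nabla(\chi_Lz_j)|^2\le2|\nabla z_j|^2+C|z_j|^2 .
\]
By Lemma \ref{lem:form}-(i), $\uZ^L$ and the functions $\chi_Lz_j$ satisfy \eqref{eq:L1} and \eqref{eq:L2} at every $x$, with the single index $J=\max_{|y|\le4L+2}J_y$ and a fixed multiple of $C_*$.

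Use Lemma \ref{lem:lwp} with $R=C\Xi^{(\epsilon)}L^\epsilon$. Then use Corollary \ref{cor:Lp} and Lemma \ref{lem:reg} with $t_0=T_*/2$. They bound $\|Y_t^L\|_\beta$ by a power of $R$ for all $t\ge T_*$ in the interval of existence. Hence $Y^L$ exists on $[0,T]$, and
\begin{equation}\label{eq:NL}
\sup_x\tn{Y^L}_x\le C\big(\Xi^{(\epsilon)}L^\epsilon\big)^{\kappa_1}\quad\text{for all }\epsilon\in(0,1],
\end{equation}
where $C$ and $\kappa_1\ge1$ do not depend on $L$ or $\epsilon$.

\emph{STEP 2.} We remove the cutoff. Let $\kappa$ be the exponent of Lemma \ref{lem:loc}, and put $\epsilon_0=1/(2\kappa\kappa_1)$. The inputs of $Y^L$ and $Y^{2L}$ agree on $B(0,3L)$. Therefore, for $|x|\le L$,
\[
\tn{Y^{2L}-Y^L}_x\le C\exp\Big(C(\Xi^{(\epsilon_0)})^{\kappa\kappa_1}L^{1/2}-L/2\Big).
\]
This is at most $Ce^{-L/4}$ once $L\ge L_*=C(\Xi^{(\epsilon_0)})^{2\kappa\kappa_1}$. Thus $Y^L$ converges in each seminorm $\tn\cdot_x$, and the limit $Y$ is a solution by \eqref{eq:Psi}. Summing the differences from the first $L\ge\max\{L_*,|x|\}$ onwards, we get from \eqref{eq:NL}
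\[
\tn Y_x\lesssim\Big(\Xi^{(\epsilon)}\max\{L_*,|x|\}^\epsilon\Big)^{\kappa_1}\quad\text{for all }\epsilon\in(0,1].
\]
So $Y$ is slow, and \eqref{eq:mainbound} holds at $x=0$ with $\epsilon=\epsilon_0$.

\emph{STEP 3.} For two slow solutions and fixed $x$, Lemma \ref{lem:loc} applies with $R^\kappa=O(L^{1/2})$. If their data agree, letting $L\to\infty$ shows that they coincide. Uniqueness and translation give \eqref{eq:mainbound} for every $x\in\Z^2$.

If $Y_0^n\to Y_0$ in $\cC_\loc^{-\alpha_0}$ with a common slow bound, the solutions have a common slow bound by STEP 2. Their convergence follows from Lemma \ref{lem:loc}, by letting first $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Coming down from infinity and unrestricted data}
In this subsection $\Re\nu>0$ and $\uZ$ is any driver.

\begin{proposition}\label{prop:down}
Every solution satisfies \eqref{eq:down}.
\end{proposition}

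\begin{proof}
\emph{STEP 1.} Let $Y$ solve the rescaled equation on $[0,1]$, with $K_y\le1$ for $|y|\le8$. We show that $\|Y_1\|_{\beta,0}\le C$.

Apply Proposition \ref{prop:energy} for $t\ge\frac14$ and $|x|\le3$, with $z_j=0$ and $J=J_0$. On $B(x,2)$, each component of $\uZ_t$ agrees with a distribution of bounded $\cC^{-\alpha}$ norm. Splitting at frequency $2^j$, we can write it as $F_0+\nabla\cdot W$ with $|F_0|\lesssim2^{j\alpha}$ and $|W|\lesssim2^{j(\alpha-1)}$. Lemma \ref{lem:form} gives
\[
\Lambda_{x,j}\lesssim2^{j(1+\alpha)}+2^{4j\alpha}\lesssim2^{3j/2},\qquad\text{so that}\qquad\Sigma\lesssim\int\phi^2\rho^{p+3/2}.
\]
Moreover, $Q\lesssim\int\phi_0^4\rho^p$, and $(\phi_0^4\rho^p)^{1+2/p}\le\phi^2\rho^{p+2}$ because $p\le4$. By Young's and H\"older's inequalities, \eqref{eq:energy} becomes
\[
m_x'+c\,m_x^{1+2/p}\le C\qquad\text{on }[\tfrac14,1].
\]
Comparison with a large multiple of $(t-\frac14)^{-p/2}$ shows that $m_x\le C$ on $[\frac12,1]$. Lemma \ref{lem:reg} proves the claim.

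\emph{STEP 2.} By \eqref{eq:dilate} and $\alpha<\frac16$, the driver in \eqref{eq:scale} satisfies
\begin{equation}\label{eq:Kscale}
\tilde K_y\lesssim r^{1-3\alpha}\sup_{|y'-x_0-ry|\le2}K_{y'}\le r^{1/2}\sup_{|y'-x_0-ry|\le2}K_{y'} .
\end{equation}
Given $(t,x)$, take $x_0=x$ and
\[
r=\min\Big\{\sqrt t,\ c\big(1+\sup_{|y-x|\le10}K_y\big)^{-2}\Big\},\qquad t_0=t-r^2 .
\]
STEP 1 applies to $\tilde Y$. Since $\beta>1$ and $\varphi(0)=1$, it gives $r|Y_t(x)|+r^2|\nabla Y_t(x)|\le C$.
\end{proof}

By \eqref{eq:down}, the difference of two solutions solves a linear equation with a potential of size $C/t$. This is not integrable at $t=0$, so we compare solutions one time scale at a time.

\begin{proposition}\label{prop:compare}
Let $L\ge64$, and let $Y,Y'$ be solutions whose data and drivers agree on $B(0,3L)$. Put $\bar K=1+\sup_{|y|\le3L-1}K_y$. With constants independent of the data,
\[
\sup_{0<t\le T}\|Y_t-Y'_t\|_{\alpha_1,x}\le C\exp\big(C\bar K^\kappa-L/8\big)\qquad\text{for }|x|\le L/8 .
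\]
\end{proposition}

\begin{proof}
Let $\tau=c\bar K^{-4}\le\min\{1,T\}$. On $(0,\tau]\times B(0,2L)$, \eqref{eq:down} bounds both solutions by $Ct^{-1/2}$ and their gradients by $Ct^{-1}$. For small $c$, \eqref{eq:Kscale} shows that the driver on this region has size at most $1$ after any rescaling with $r\le\sqrt\tau$. Put
\[
d_t(x)=\sqrt t\,|Y_t(x)-Y_t'(x)|,\qquad\ell_t(x)=(L-|x|)_+/\sqrt t ,
\]
so that $d_t\le C_0$ on this region for some $C_0\ge1$.

\emph{STEP 1.} We claim that, for a constant $C_2\ge C_0$ and all $t\le\tau$,
\begin{equation}\label{eq:barrier}
d_t\le C_2e^{-\ell_t/2}\qquad\text{on }B(0,2L).
\end{equation}
Only points with $|x|<L$ need attention. For these, we apply Lemma \ref{lem:loc} with radius $\ell_t(x)$ after the rescaling \eqref{eq:scale} with $x_0=x$ and $r=\sqrt t$. In the original variables, the ball involved lies in $B(0,L+10)$.

First take $t_0=0$ and the rescaled time interval $[0,1]$. The rescaled data agree. By \eqref{eq:dilate}, the relevant seminorms of $\tilde Y$ and $\tilde Y'$ are at most
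\[
Cr^{1-2\gamma}\sup_{|y|\le3L}\big(\tn Y_y+\tn{Y'}_y\big).
\]
This is at most $1$ when $t$ is below a threshold depending on $Y,Y'$ and $L$. For such $t$ we get $d_t\le C_1e^{-\ell_t/2}$, where $C_1\ge1$ is independent of $Y,Y'$ and $L$.

Next suppose that \eqref{eq:barrier} holds at a time $t\le\tau/4$. Take $t_0=t$ and the rescaled time interval $[0,3]$. The rescaled solutions are bounded in $C^1$ by a fixed constant. Their initial difference at $y$ is at most $C_2e^{-(\ell_t(x)-|y|)/2}$. After enlarging $C_1$, independently of $C_2$, we get $d_{4t}\le C_1C_2e^{-\ell_t/2}$. The geometric mean of this bound and $d_{4t}\le C_0$ is
\[
d_{4t}\le(C_0C_1C_2)^{1/2}e^{-\ell_{4t}/2}.
\]
With $C_2=C_0C_1$, the bound \eqref{eq:barrier} holds for all small $t$ and passes from $t$ to $4t$. This proves the claim.

\emph{STEP 2.} Interpolate \eqref{eq:barrier} with the gradient bound. Since $\alpha_1<\frac13$,
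\[
\|Y_t-Y_t'\|_{\alpha_1,x}\lesssim t^{-1}e^{-L/(6\sqrt t)}\lesssim e^{-L/8}\qquad\text{for }t\le\tau,\ |x|\le L/2-1 .
\]
For $t\ge\tau$ and $|x|\le L/8$, apply Lemma \ref{lem:loc} on $[\tau/2,T]$ with radius $L/4$. By \eqref{eq:down} we can take $R=C\bar K^4$. The time weight costs a factor $C\tau^{-\gamma}$, which is absorbed in the exponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}-(ii)]
Since $K_x$ is slow, $\bar K^\kappa=o(L)$ in Proposition \ref{prop:compare}. Letting $L\to\infty$ gives uniqueness.

By Lemma \ref{lem:lwp} and Proposition \ref{prop:down}, each $Y^L$ exists on $[0,T]$, and $\sup_x\tn{Y^L}_x$ is bounded in terms of $\uZ^L$ and $\|\chi_LY_0\|_{-\alpha_0}$. By Lemma \ref{lem:loc}, $Y^L$ depends continuously on $Y_0$. Proposition \ref{prop:compare}, applied to $Y^L$ and $Y^{2L}$, shows that $Y^L$ converges in each seminorm $\tn\cdot_x$, uniformly in $Y_0$. The limit is a solution by \eqref{eq:Psi}, and it is continuous in $Y_0$.
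\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}
The example in (ii) forces a fast rotation at resonance. This mechanism is known for finite-dimensional equations; see \cite{CHJ} and \cite[Subsection 3.3]{LY}. We adjust it to the logarithmic scale.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The uniqueness of slow solutions used only Lemma \ref{lem:loc}, so it holds for all $\nu$ and all drivers. It is therefore enough to find a spatially constant solution that blows up before time $T$.

In case (i), such solutions satisfy $(|Y|^2)'=2\Re\lambda\,|Y|^2+2|\Re\nu|\,|Y|^4$. So any sufficiently large constant datum works.

In case (ii), write $\nu=ig$ with $g\in\R\setminus\{0\}$. Let $\ell'=\ell^{1+\delta}$, with $\ell(0)\ge1$ so large that $\ell$ blows up at a time $T'<T$. For $t<T'$ put
\[
\Theta(t)=-g\int_0^te^{2\ell(r)}dr,\qquad u=e^{\ell+i\Theta},\qquad Z_t=\int_0^te^{r-t}\big(\ell(r)^{1+\delta}-\lambda\big)u(r)\,dr .
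\]
Then $u'=\lambda u-\nu|u|^2u+Z'+Z$. Thus $Y=u-Z$ solves \eqref{eq:Y} with $Z^{(k,l)}=Z^k\bar Z^l$.

Let $b\ge1$, and consider the integral defining $Z_t$ over a subinterval of $[0,t]$. If $\ell\le b$ there and the length is at most $\tau$, it is $O(\tau b^{1+\delta}e^b)$. If $\ell\ge b$ there, integrate the factor $e^{i\Theta}$ by parts. The resulting amplitude is a constant times $e^{r-t}(\ell^{1+\delta}-\lambda)e^{-\ell}$, whose derivative is $O(\ell^{1+\delta}e^{-\ell}\ell')$. So in this case the integral is $O(b^{1+\delta}e^{-b})$.

The choice $b=1$ shows that $Z$ is bounded, so $Y$ blows up at $T'$. The choice $b=\frac12\log\frac1\tau$ shows that
\[
|Z_t-Z_s|\lesssim\tau^{1/2}\log^{1+\delta}(1/\tau)\qquad\text{for }|t-s|\le\tau\le e^{-2}.
\]
Extend $Z$ continuously to $\R$ by constants, and let $z_j$ be its mollification at time scale $4^{-j}$. Then $z_j$ is uniformly bounded, $h_j^{(k,l)}=h_j^k\bar h_j^l$, and
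\[
2^j|h_j|+2^{-j}|\partial_tz_j|\lesssim j^{1+\delta}.
\]
By Lemma \ref{lem:form}-(i), $\Lambda_{x,j}\lesssim j^{1+\delta}$, as required.
\end{proof}

\begin{remark}
With $\delta=0$, the same construction gives a logarithmic driver whose constants do not depend on $T$ or $\ell(0)$. The solution satisfies $|Y_t|=|Y_0|^{e^t}+O(1)$. So the double exponential form of Corollary \ref{cor:Lp} cannot be improved within the class of logarithmic drivers. We do not claim that white noise produces such growth.
\end{remark}

\appendix
\section{Besov spaces}\label{sec:besov}
For the following standard facts, see \cite[Chapter 2]{BCD} and \cite{MW}.

The norm $\|f\|_s$ is equivalent to $\sup_{x\in\Z^2}\|f\|_{s,x}$. It is log-convex in $s$, and it is equivalent to the H\"older norm for positive non-integer $s$. We have $L^p\hookrightarrow\cC^{-2/p}$. For $0<\alpha<s$,
\begin{equation}\label{eq:prod}
\|fg\|_s\lesssim\|f\|_s\|g\|_s,\qquad\|fg\|_{-\alpha}\lesssim\|f\|_{-\alpha}\|g\|_s .
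\end{equation}
For $s>0$ and $0<r\le1$,
\begin{equation}\label{eq:dilate}
\|f(r\cdot)\|_s\lesssim\|f\|_s,\qquad\|f(r\cdot)\|_{-s}\lesssim r^{-s}\|f\|_{-s}.
\end{equation}
Local versions follow because $f=\sum_{|y-x|\le2}\varphi_yf$ on $B(x,1)$.

Since $\mu>0$, for $s\le s'$ and $0<t\le T$ we have
\begin{gather}
\|e^{tA}f\|_{s'}\lesssim t^{-(s'-s)/2}\|f\|_s,\label{eq:heat}\\
\|e^{tA}f\|_{s',x}\lesssim t^{-(s'-s)/2}\sum_ye^{-2|x-y|}\|f\|_{s,y}.\label{eq:heatloc}
\end{gather}
To deduce \eqref{eq:heatloc}, write $f=\sum_y\varphi_yf$ and use \eqref{eq:heat} for $|x-y|\le3$. For $|x-y|>3$, the kernel of $e^{tA}$ and each of its derivatives are $O(e^{-2|x-y|})$ on $B(x,1)\times B(y,1)$, uniformly in $t\le T$.

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CFW} A. Chandra, G. de Lima Feltes and H. Weber, A priori bounds for 2-d generalised parabolic Anderson model, arXiv:2402.05544.
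\bibitem{CCL} H. Chen, Y. Chen and Y. Liu, Ergodicity for Ginzburg-Landau equation with complex-valued space-time white noise on two-dimensional torus, arXiv:2408.11568.
\bibitem{CG} I. Chevyrev and M. Gubinelli, Large field problem in coercive singular PDEs, arXiv:2510.20716.
\bibitem{CHJ} S. Cox, M. Hutzenthaler and A. Jentzen, Local Lipschitz continuity in the initial value and strong completeness for nonlinear stochastic differential equations, arXiv:1309.5595.
\bibitem{DD} G. Da Prato and A. Debussche, Strong solutions to the stochastic quantization equations, \emph{Ann. Probab.} 31 (2003), 1900--1916.
\bibitem{DGL} C. R. Doering, J. D. Gibbon and C. D. Levermore, Weak and strong solutions of the complex Ginzburg-Landau equation, \emph{Physica D} 71 (1994), 285--318.
\bibitem{HR} M. Hairer and T. Rosati, Global existence for perturbations of the 2D stochastic Navier-Stokes equations with space-time white noise, \emph{Ann. PDE} 10 (2024), article 3.
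\bibitem{KN} S. Kuksin and V. Nersesyan, Stochastic CGL equations without linear dispersion in any space dimension, \emph{Stoch. PDE: Anal. Comp.} 1 (2013), 389--423.
\bibitem{LY} X.-M. Li and K. Ying, Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives, arXiv:2502.08799.
\bibitem{Mat} T. Matsuda, Global well-posedness of the two-dimensional stochastic complex Ginzburg-Landau equation with cubic nonlinearity, arXiv:2003.01569.
\bibitem{MoW} A. Moinat and H. Weber, Space-time localisation for the dynamic $\Phi^4_3$ model, \emph{Comm. Pure Appl. Math.} 73 (2020), 2519--2555.
\bibitem{MW} J.-C. Mourrat and H. Weber, Global well-posedness of the dynamic $\Phi^4$ model in the plane, \emph{Ann. Probab.} 45 (2017), 2398--2476.
\bibitem{RZ} T. Robert and Y. Zine, Stochastic complex Ginzburg-Landau equation on compact surfaces, arXiv:2502.21128.
\bibitem{SZZ} H. Shen, R. Zhu and X. Zhu, Global well-posedness for generalized parabolic Anderson model on the whole plane, arXiv:2606.26681.
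\bibitem{Tre} W. J. Trenberth, Global well-posedness for the two-dimensional stochastic complex Ginzburg-Landau equation, arXiv:1911.09246.
\end{thebibliography}
\end{document}
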